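# Anti-phase locking in two-dimensional Josephson junction arrays at arbitrary inductance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the locking of rows in unloaded arrays of overdamped Josephson junctions with inductive transverse lines, without assuming a small inductance. The in-phase state is unstable for every array size, inductance and non-integer flux. Arrays with two rows always have an anti-phase state above the critical current. In weak flux this state is stable for all inductances and widths if and only if the normalized bias is at least $i_*\approx1.20$. Below this threshold, wide or strongly inductive arrays lock at an intermediate phase. For two cells we prove anti-phase stability for every inductance and every non-integer flux when the bias is at least 10.

&nbsp;

Two-dimensional Josephson junction arrays are useful microwave sources only if their rows oscillate together [1,2]. Without a load or a magnetic field, the relative phases of the rows are neutrally stable [2]. Filatrella and Wiesenfeld showed, for a circuit with junctions in the transverse branches, that a field removes this degeneracy [3]. Basler, Krech and Platov [4] then treated two cells sharing an inductive line. By averaging to first order in the inductance $l$, they found the in-phase state unstable and the anti-phase state stable. Their simulations suggested that anti-phase locking is a general feature at any $l$, and they left larger arrays open.

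Later work added capacitive shunts and loads, again for $l\ll1$ [5], simulated small arrays [6], and examined other junction models and inductance layouts [7]. We know of no analytical result that decides the stability of these states at arbitrary $l$.

Here we obtain four such results. The in-phase state is unstable in arrays of any size (I). With two rows an anti-phase state always exists (II). In weak flux it is stable for all inductances exactly above a threshold bias (III), so the general statement suggested in Ref. [4] fails at low bias. For the circuit of Ref. [4] we also prove stability for all inductances and all non-integer fluxes at once (IV).

Our assumptions are those of Ref. [4], with the restrictions on size and inductance removed. (i) There are $M\ge2$ rows in series, each with $N\ge2$ identical overdamped junctions in parallel. (ii) Each segment of an inner transverse line has normalized inductance $l=2\pi I_CL/\Phi_0>0$. All other inductances are neglected. (iii) The flux per cell is $\varphi=2\pi\Phi/\Phi_0$. (iv) There is no load.

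Currents are measured in units of $I_C$ and time in units of $\hbar/2eR_NI_C$. The junction equations, flux quantization and Kirchhoff's law read

$$\dot\phi_{jk}+\sin\phi_{jk}=i_{jk},\qquad \sum_k i_{jk}=Ni_0,\tag{1}$$

$$\phi_{j,k+1}-\phi_{jk}-\varphi=l(J_{jk}-J_{j-1,k}),\qquad i_{jk}-i_{j+1,k}=J_{jk}-J_{j,k-1}.\tag{2}$$

The transverse currents $J_{jk}$ have $1\le j<M$ and $1\le k<N$. For other indices the symbol means zero. The case $M=N=2$ is the circuit of Ref. [4]. We call a periodic state stable if all its nontrivial Floquet multipliers lie inside the unit circle, and unstable if one lies outside. Brackets $\langle\cdot\rangle$ denote period averages.

Summing the flux conditions over $j$ shows that the mean phase in column $k$ is $u+a_k$, where $a_k=(k-\frac{N+1}2)\varphi$. The differences $z_{jk}=\phi_{jk}-\phi_{j+1,k}$ satisfy $z_{j,k+1}-z_{jk}=l\sum_mW_{jm}J_{mk}$. Here $W$ is the positive definite $(M-1)\times(M-1)$ matrix with $2$ on the diagonal and $-1$ next to it. Eliminating the currents gives

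$$\dot u=i_0-\frac1{MN}\sum_{j,k}\sin\phi_{jk},\qquad
\dot z_{jk}+\sin\phi_{jk}-\sin\phi_{j+1,k}=-2\sum_m(W^{-1})_{jm}(Kz_m)_k .\tag{3}$$

The operator $K$ acts along a row: $(Kz)_k=\frac1{2l}\sum_{k'}(z_k-z_{k'})$, summed over the columns adjacent to $k$.

We begin with the in-phase state $z=0$. It obeys $\dot u=i_0-N^{-1}\sum_k\sin(u+a_k)$ and oscillates whenever $i_0>|N^{-1}\sum_ke^{\mathrm ia_k}|$. Linearizing Eq. (3) and diagonalizing $W$ gives $M-1$ systems

$$\dot z_k=-\cos(u+a_k)\,z_k-r(Kz)_k ,\tag{4}$$

each with its own constant $r>0$. Neighboring components are coupled with positive coefficients, so the monodromy matrix has positive entries. By the Perron–Frobenius theorem there is a Floquet solution with all $z_k>0$ and a real exponent $\lambda$.

We divide Eq. (4) by $z_k$, sum over $k$ and average. This device is familiar from periodic parabolic equations [8]. The cosines drop out because $\sum_k\cos(u+a_k)=-N\,d(\ln\dot u)/dt$. What remains is

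$$\lambda=\frac{r}{2lN}\sum_{k=1}^{N-1}\left\langle\frac{(z_{k+1}-z_k)^2}{z_kz_{k+1}}\right\rangle .\tag{5}$$

If $\lambda$ were zero, all $z_k$ would coincide. Equation (4) would then give $\cos(u+a_k)=\cos(u+a_{k+1})$ for all $u$, which requires $\varphi\in2\pi\mathbb Z$. We conclude:

**(I)** *For all $M,N\ge2$, $l>0$ and $\varphi\notin2\pi\mathbb Z$, and for every bias at which it oscillates, the in-phase state is unstable. It has at least $M-1$ real multipliers larger than one.*

From now on $M=2$ and $i_0>1$. With $p_k=z_{1k}/2$, Eq. (3) becomes

$$\dot p_k=-\cos(u+a_k)\sin p_k-(Kp)_k,\qquad \dot u=i_0-\frac1N\sum_k\sin(u+a_k)\cos p_k>0 .\tag{6}$$

By an *anti-phase state* we mean a solution with $0<p_k<\pi$ such that, for some $T$,

$$u(t+T)=u(t)+\pi,\qquad p_k(t+T)=\pi-p_k(t).\tag{7}$$

The rows then exchange their oscillations after the half period $T$. The total voltage $2\dot u$ has period $T$ and contains no odd harmonics of the Josephson frequency.

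Equation (6) is invariant under $(u,p)\to(u+\pi,\pi-p)$, and solutions cannot leave the cube $[0,\pi]^N$. Follow the flow from $u=0$ to $u=\pi$ and then replace $p$ by $\pi-p$. This *half-period map* sends the cube continuously into itself. By Brouwer's theorem it has a fixed point, which yields a solution of Eq. (7).

On this solution, both $p$ and $\pi-p$ solve linear systems with positive nearest-neighbor coupling. Neither vanishes identically, so both are strictly positive. Hence:

**(II)** *A two-row array has an anti-phase state for all $N$, $l$, $\varphi$ and $i_0>1$.*

To decide its stability we first expand in the flux, keeping $l$, $N$ and $i_0$ arbitrary. Write $\phi_{1k}=\Sigma_1+a_k+x_k$ and $\phi_{2k}=\Sigma_2+a_k-x_k$ with $\sum_kx_k=0$, and let $|x|^2=N^{-1}\sum_kx_k^2$. The uniformly rotating phases $\theta_j$ of a free junction are defined by

$$\sin\Sigma_j=\frac{1+i_0\cos\theta_j}{w_j},\qquad\cos\Sigma_j=-\frac{\zeta\sin\theta_j}{w_j},\qquad w_j=i_0+\cos\theta_j,\qquad\zeta=\sqrt{i_0^2-1}.$$

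With $O_n$ denoting terms of order $n$ in $(a,x)$, we have

$$\dot\theta_{1,2}=\zeta+\frac{1+i_0\cos\theta_{1,2}}{2\zeta}\,|a\pm x|^2+O_3,\tag{8}$$

$$\dot x=-Kx-\tfrac12(a+x)\cos\Sigma_1+\tfrac12(a-x)\cos\Sigma_2+O_2 .\tag{9}$$

For $\varphi=0$ the torus $x=0$ is invariant and carries the flow $\dot\theta_j=\zeta$. Since $\cos\Sigma_j=\dot w_j/w_j$ on it, the normal exponents are $-\kappa_n$, where

$$\kappa_n=\frac2l\sin^2\frac{n\pi}{2N},\qquad n=1,\dots,N-1,$$

are the nonzero eigenvalues of $K$. By Fenichel's theorem [9], such a torus persists for small $\varphi$ with any prescribed finite smoothness, also in $\varphi$. It attracts a neighborhood and contains all periodic orbits in that neighborhood.

At $\varphi=0$, Eq. (6) strictly decreases the spread of the numbers $\ln\tan(p_k/2)$ unless they coincide. The only anti-phase state is therefore $x=0$, $\theta_2=\theta_1+\pi$. The half-period map has negative eigenvalues there, so this fixed point is nondegenerate. For small $\varphi$ the anti-phase state is thus unique and lies on the torus.

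Put $\theta_1=\theta+\eta$, $\theta_2=\theta+\pi-\eta$, and abbreviate

$$C=\cos\theta,\qquad S=\sin\theta,\qquad G=\sqrt{i_0^2-C^2}.$$

Then $w_1w_2=G^2-2i_0S\sin\eta+\sin^2\eta$. Let $\hat a_n$ be the components of $a$ in an orthonormal eigenbasis of $K$. On the torus the components of $x$ are $\hat a_nX_n+O(\varphi^2)$. By Eq. (9), $X_n=\xi/\sqrt{w_1w_2}$, where $\xi$ is the periodic solution of

$$\partial_\theta\xi+\nu\xi=\frac{(i_0S-\sin\eta)\cos\eta}{\sqrt{w_1w_2}},\qquad\nu=\kappa_n/\zeta .\tag{10}$$

By Eq. (8), one revolution changes $\eta$ by $2\pi/\zeta$ times

$$\frac1{2\zeta}\sum_n\hat a_n^2\left\langle i_0C\cos\eta\,X_n^2+2(1-i_0S\sin\eta)X_n\right\rangle .\tag{11}$$

The error and its $\eta$-derivative are $O(\varphi^3)$.

Let $\mathcal R=(\partial_\theta+\nu)^{-1}$ act on periodic functions. At $\eta=0$, Eq. (10) gives

$$\xi=\xi_0=i_0\mathcal R(S/G),\qquad\partial_\eta\xi=-\mathcal Rf,\qquad f=\zeta^2C^2/G^3 .$$

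Thus $X_n=\xi_0/G$ and $\partial_\eta X_n=-(\mathcal Rf)/G+i_0S\xi_0/G^3$. Differentiating Eq. (11) gives the Floquet exponent that decides the stability of the anti-phase state,

$$\lambda=\frac1\zeta\sum_n\hat a_n^2\,\Lambda(\kappa_n/\zeta)+O(\varphi^3),\qquad\Lambda=\Lambda_1+\Lambda_2+\Lambda_3+\Lambda_4,\tag{12}$$

where

$$\Lambda_1=-\left\langle\Big(\frac1G+\frac{i_0C\xi_0}{G^2}\Big)\mathcal Rf\right\rangle,\qquad
\Lambda_2=i_0\Big\langle\frac{S\xi_0}{G^3}\Big\rangle,$$

$$\Lambda_3=i_0^2\Big\langle\frac{SC\xi_0^2}{G^4}\Big\rangle,\qquad
\Lambda_4=-i_0\Big\langle\frac{S\xi_0}{G}\Big\rangle .$$

For $\nu\to\infty$ one finds $\nu\Lambda\to-i_0/(i_0+\zeta)$. For $N=2$ this gives $\lambda\simeq-li_0\varphi^2/[4(i_0+\zeta)]$, the weak-flux limit of the exponent in Ref. [4].

We now determine the sign of $\Lambda$ for all $\nu$. Let $m$ run over the even integers and $n$ over the positive odd integers. With $g_{-m}=g_m$ and $f_{-m}=f_m$, expand

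$$\frac1G=\sum_mg_m\cos m\theta,\qquad f=\sum_mf_m\cos m\theta,$$

$$\frac SG=2\sum_ns_n\sin n\theta,\qquad\frac S{G^3}=2\sum_nr_n\sin n\theta,\qquad\frac C{G^2}=\frac2\zeta\sum_n\rho^n\cos n\theta ,$$

where $\rho=i_0-\zeta$, so that $2i_0=\rho^{-1}+\rho$ and $2\zeta=\rho^{-1}-\rho$.

All these coefficients are positive. Indeed, $1/G$, $f$, $C/G$ and $h=\arcsin(C/i_0)$ are power series in $C$ with nonnegative coefficients, while $S/G=-\partial_\theta h$ and $i_0^2S/G^3=-\partial_\theta(C/G)$. Since $2s_n=g_{n-1}-g_{n+1}$, the $g_m$ decrease with $|m|$. We will also use

$$s_1=\langle S^2/G\rangle\ge\frac1{2i_0},\qquad f_0\ge\frac{\zeta^2}{i_0}\langle C^2/G^2\rangle=\frac{\zeta\rho}{i_0}.\tag{13}$$

Inserting $\xi_0=2i_0\sum_ns_n(\nu\sin n\theta-n\cos n\theta)/(\nu^2+n^2)$ into $\Lambda_1$ gives

$$\Lambda_1=-\sum_m\frac{\nu f_mA_{|m|}(\nu)}{\nu^2+m^2},\qquad
A_m(\nu)=g_m-\frac{i_0^2}\zeta\sum_ns_n\frac{(n+m)\rho^{n+m}+(n-m)\rho^{|n-m|}}{\nu^2+n^2}.\tag{14}$$

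At large inductance, that is at small $\nu$, the term $m=0$ dominates. It is governed by

$$A=A_0(0)=\Big\langle\frac1G\Big\rangle-i_0^2\Big\langle\frac{C\arcsin(C/i_0)}{G^2}\Big\rangle .\tag{15}$$

With $c_j=\binom{2j}{j}4^{-j}$ and $q_j=\sum_{k=0}^jc_k/(2k+1)$, expansion in $C/i_0$ yields

$$i_0A=\sum_{j\ge0}\frac{c_j^2-q_jc_{j+1}}{i_0^{2j}}
=\frac12-\frac{0.1875}{i_0^2}-\frac{0.2474}{i_0^4}-\frac{0.2541}{i_0^6}-\frac{0.2493}{i_0^8}-\frac{0.2415}{i_0^{10}}-\dots\tag{16}$$

For $j\ge1$ we have $q_j>1$ and $c_{j+1}/c_j\ge\frac34>c_j$. Every term after the first is therefore negative, and $i_0A$ increases strictly towards $\frac12$. At $i_0^2=\frac43$ the displayed terms already sum to less than $-0.02$. So $A$ has exactly one zero $i_*$, it has the sign of $i_0-i_*$, and $i_*>2/\sqrt3$. Summing the series gives $i_*\approx1.20$.

Suppose first that $i_0\ge i_*$. Then $\rho^2<\frac13$, and we can bound the four terms in turn.

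In $A_m$ with $m\ge2$, the fractions with $n<m$ are negative, because $(m+n)/(m-n)\le2n+1\le3^n<\rho^{-2n}$. For $n>m$ we have $n\ge3$ and $s_n\le g_m/2$. These terms subtract at most

$$\frac{i_0^2}{\zeta}\,\frac{g_m}{9}\sum_nn\rho^n=\frac{g_m}{18}\left(\frac{1+\rho^2}{1-\rho^2}\right)^3\le\frac49g_m .$$

Hence $A_m>0$. For $m=0$, keeping only $n=1$ and using Eq. (13) gives

$$A_0(\nu)-A\ge\frac{2i_0^2s_1\rho}{\zeta}\,\frac{\nu^2}{1+\nu^2},\qquad\text{so}\qquad
\Lambda_1\le-\frac{f_0A}\nu-\rho^2\frac\nu{1+\nu^2}.$$

Next, Parseval's identity and $\langle S^2/G^4\rangle=1/(2i_0^3\zeta)$ give

$$\Lambda_2=2i_0^2\sum_n\frac{\nu s_nr_n}{\nu^2+n^2}\le\frac1{2i_0\zeta}\,\frac\nu{1+\nu^2}\le\frac{9\rho^2}4\,\frac\nu{1+\nu^2},$$

$$\Lambda_4=-2i_0^2\sum_n\frac{\nu s_n^2}{\nu^2+n^2}\le-\frac12\,\frac\nu{1+\nu^2}.$$

For $\Lambda_3$, split $\xi_0$ into its odd and even parts in $\theta$. They satisfy

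$$(\nu^2-\partial_\theta^2)\xi_{\rm o}=\nu i_0S/G,\qquad(\nu^2-\partial_\theta^2)\xi_{\rm e}=-i_0\zeta^2C/G^3 .$$

The first vanishes at the zeros of $S$ and the second at the zeros of $C$. The maximum principle gives $S\xi_{\rm o}\ge0$ and $C\xi_{\rm e}\le0$. Therefore $\Lambda_3=2i_0^2\langle SC\xi_{\rm o}\xi_{\rm e}/G^4\rangle\le0$.

Adding the four bounds, we obtain

$$\Lambda(\nu)\le-\frac{f_0A}\nu-\frac{\nu}{12(1+\nu^2)}<0\qquad\text{for all }\nu>0,\quad i_0\ge i_* .\tag{17}$$

Now suppose that $1<i_0<i_*$, so that $A<0$. The functions $\xi_0$ and $\mathcal R(f-f_0)$ and the quotient $(A_0(\nu)-A)/\nu$ are bounded uniformly in $\nu$. Hence $\Lambda\ge f_0|A|/\nu-B$, where $B$ depends only on $i_0$. The Cauchy–Schwarz inequality gives

$$\sum_n\frac{\hat a_n^2}{\kappa_n}\ge\frac{|a|^4}{\sum_n\kappa_n\hat a_n^2}=|a|^2\,\frac{lN(N+1)}6 .$$

The leading term of Eq. (12) is therefore positive once $lN(N+1)>6B/(\zeta f_0|A|)$.

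In that case the return map on the attracting torus is an orientation-preserving circle map with two repelling fixed points. One is the anti-phase state. The other is the in-phase state, by (I). Every other orbit of the map converges to a fixed point different from these two. We have shown:

**(III)** *Consider two-row arrays, and let $i_*\approx1.20$ be the unique zero of Eq. (15).*

*(a) If $i_0\ge i_*$, then for every $N\ge2$ and every $l>0$ the anti-phase state is stable for all sufficiently small $\varphi\ne0$.*

*(b) If $1<i_0<i_*$ and $lN(N+1)$ exceeds a constant depending only on $i_0$, it is unstable for all sufficiently small $\varphi\neq0$. Apart from the in-phase and anti-phase states themselves, all solutions on the attracting torus then lock at intermediate phase shifts.*

The admissible flux range in (III) depends on $l$, $N$ and $i_0$. We now remove the restriction on the flux for the two-cell circuit, $N=2$. By periodicity and mirror symmetry we may take $0<\varphi\le\pi$. Put

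$$c=\cos\frac\varphi2,\qquad s=\sin\frac\varphi2,\qquad\kappa=\frac1l,\qquad p_{1,2}=\frac\pi2+v\mp x .$$

With $P=\cos v\cos x$ and $Q=\sin v\sin x$, Eq. (6) becomes

$$\begin{aligned}
\dot u&=F=i_0+c\sin u\sin v\cos x+s\cos u\cos v\sin x,\\
\dot v&=-cP\cos u-sQ\sin u,\\
\dot x+\kappa x&=sP\sin u+cQ\cos u .
\end{aligned}\tag{18}$$

In any anti-phase state, $v$ and $x$ change sign after the time $T$.

The cell variables of Ref. [4] are $\Sigma_{1,2}=u\pm(\frac\pi2+v)$ and $\Delta_{1,2}=\frac\varphi2\pm x$. Define

$$V_j=\dot\Sigma_j>0,\qquad B_j=\sin\Sigma_j\sin\Delta_j,\qquad E_j=\cos\Sigma_j\cos\Delta_j,\qquad E=\tfrac12(E_1+E_2).$$

The variational equations are

$$\delta\dot\Sigma_{1,2}=-E_{1,2}\,\delta\Sigma_{1,2}\pm B_{1,2}\,\delta x,\qquad
\delta\dot x=\tfrac12(B_1\delta\Sigma_1-B_2\delta\Sigma_2)-(\kappa+E)\,\delta x .$$

One solution is the time shift $(V_1,V_2,\dot x)$. We remove it by writing $\delta\Sigma_{1,2}=V_{1,2}(\tau\pm d)$ and $\delta x=\dot x\tau+y$. Then $\tau$ drops out of the equations for $d$ and $y$:

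$$\dot d=-\gamma d+by,\qquad\dot y=ed-(\kappa+E+\gamma)y,\tag{19}$$

$$b=\frac12\Big(\frac{B_1}{V_1}+\frac{B_2}{V_2}\Big),\qquad\gamma=\frac{\dot x}2\Big(\frac{B_1}{V_1}-\frac{B_2}{V_2}\Big),\qquad e=\frac{B_1V_1+B_2V_2}2+b\dot x^2 .$$

These coefficients have period $T$.

Let $R^2=V_1V_2=F^2-\dot v^2$ and $\Pi=\sin p_1\sin p_2=\cos^2v-\sin^2x$. Products like $\Pi$ play a similar role in the theory of series arrays by Watanabe and Strogatz [10]. Differentiation gives

$$\frac{\dot R}R=\gamma-E,\qquad\frac{\dot\Pi}{2\Pi}=g-E,\qquad g=\frac{\kappa x\sin2x}{2\Pi}\ge\kappa x^2 .$$

Choose $\Theta$ with $\dot\Theta=g-\langle g\rangle$, and set $\chi=\sqrt\Pi\,e^{-\Theta}$, $D=Rd/\chi$ and $H=Ry/\chi^2$. Equation (19) takes the exact form

$$\dot D=-\langle g\rangle D+\chi b\,H,\qquad\dot H=(e/\chi)D-(\kappa+2\langle g\rangle)H .\tag{20}$$

Here $\langle g\rangle>0$, since Eq. (18) excludes $x\equiv0$. The product of the two multipliers is therefore less than one, and only a real multiplier can reach or leave the unit circle.

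In terms of $B_\pm=\frac12(B_1\pm B_2)$ we have

$$B_+=c\cos u\cos v\sin x-s\sin u\sin v\cos x,\qquad B_-=sP\cos u-cQ\sin u,$$

$$R^2b=FB_+-\dot vB_-,\qquad e=FB_++\dot vB_-+b\dot x^2 .\tag{21}$$

At $\varphi=\pi$, Eq. (18) leaves $v=0$ invariant. Since $v$ changes sign, it vanishes identically. Then $b=e=0$, and Eq. (20) shows stability for every $l$ and every $i_0>1$.

For $0<\varphi<\pi$ we assume $i_0\ge10$ and estimate the coefficients uniformly in $l$ and $\varphi$. Let $\|\cdot\|$ be the root mean square and $\omega=\pi/T=\langle F\rangle$. Any function with $z(t+T)=-z(t)$ satisfies, for every $\kappa\ge0$,

$$\max|z|\le\frac\pi{2\omega}\|\dot z+\kappa z\|,\qquad\|z\|\le\frac{\|\dot z+\kappa z\|}{\sqrt{\omega^2+\kappa^2}}.\tag{22}$$

This follows from $\|\dot z+\kappa z\|^2=\|\dot z\|^2+\kappa^2\|z\|^2$, $2\max|z|\le T\|\dot z\|$ and $\omega\|z\|\le\|\dot z\|$. Also, for any constant $\psi$,

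$$|\langle\cos(2u+\psi)\rangle|\le\max|F/i_0-1|,\tag{23}$$

because $\langle F\cos(2u+\psi)\rangle=0$.

Since $|\dot v|\le1$, $|\dot x+\kappa x|\le1$ and $\omega\ge9$, Eq. (22) bounds $|v|$ and $|x|$ by $0.175$. The same bound then holds for $|F-i_0|$, and Eq. (23) gives $\|\sin u\|,\|\cos u\|\le0.714$. A second use of Eq. (22) gives

$$\max|v|\le\frac{1.15}{i_0}\,(c+0.175\max|v|),$$

and likewise for $x$ with $s$ in place of $c$. Consequently

$$|v|\le\frac{1.2c}{i_0},\quad|x|\le\frac{1.2s}{i_0},\quad\Big|\frac F{i_0}-1\Big|\le0.012,\quad0.9928\le P\le1,\quad|Q|\le0.0144\,sc .\tag{24}$$

So $-\dot v/c$ and $B_-/s$ lie within $0.0161$ of $\cos u$, and $(\dot x+\kappa x)/s$ lies within $0.0161$ of $\sin u$.

Put $\mu=\kappa/i_0$, $\sigma=1/(1+\mu^2)$ and $U=\sigma(\mu\sin u-\cos u)$, so that $\partial_uU+\mu U=\sin u$. Define $Y$ and $Z$ by

$$v=-\frac c{i_0}(\sin u+Y),\qquad x=\frac s{i_0}(U+Z).$$

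By the preceding bounds, $|\dot Y|$ and $|\dot Z+\kappa Z|$ are at most $0.0281\,i_0$. Equation (22) gives $|Y|,|Z|\le0.045$ and $\|Z\|\le0.0285\sqrt\sigma$, while Eq. (23) gives $\|U\|\ge0.702\sqrt\sigma$. Hence

$$\kappa\langle g\rangle\ge\kappa^2\|x\|^2\ge0.45\,s^2(1-\sigma).\tag{25}$$

In the other direction, $\Pi\ge0.9856$ and Eq. (22) give $\langle g\rangle\le0.51/\omega$. We can thus choose $\Theta$ with $|\Theta|\le T\langle g\rangle/2\le0.0083$, and then $0.984\le\chi\le1.009$.

We insert these bounds into Eq. (21):

- $FB_+/(sc)$ lies within $0.0921$ of $U\cos u+\sin^2u$.
- $-\dot vB_-/(sc)$ lies within $0.0325$ of $\cos^2u$.
- $0.966\le R^2/i_0^2\le1.025$.
- $U\cos u=-\frac12\sigma+\frac12\sqrt\sigma\cos(2u+\psi)$ for some $\psi$, so it lies in $[-1,\frac18]$.
- $|b|\dot x^2\le0.052\,sc$. Here $|\dot x|\le2$, because $\kappa|x|\le1$ at the extrema of $x$.

Together they give

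$$\Big|\frac{i_0^2\chi b}{sc}-(1+U\cos u)\Big|\le0.22,\qquad\Big|\frac e{\chi sc}-(U\cos u-\cos2u)\Big|\le0.22 .\tag{26}$$

Set $\Gamma=\sqrt3\,sc/i_0$. Rescaling $H$ by a constant replaces the off-diagonal coefficients in Eq. (20) by

$$\tilde b=\frac\Gamma{1.35}\,\frac{i_0^2\chi b}{sc},\qquad\tilde e=0.45\,\Gamma\,\frac e{\chi sc},$$

both of modulus at most $\Gamma$.

Suppose there is a real multiplier $\pm e^{\lambda T}$ with $\lambda\ge0$. Removing the factor $e^{\lambda t}$ leaves a nonzero periodic or antiperiodic solution of

$$\dot D+\alpha D=\tilde bH,\qquad\dot H+\beta H=\tilde eD,\qquad\alpha=\lambda+\langle g\rangle,\quad\beta=\lambda+\kappa+2\langle g\rangle .\tag{27}$$

In the antiperiodic case Eq. (22) would give $\omega\le\Gamma$, which is false.

In the periodic case $\alpha\|D\|\le\Gamma\|H\|$ and $\beta\|H\|\le\Gamma\|D\|$. Therefore

$$\kappa\langle g\rangle+\alpha^2\le\alpha\beta\le\Gamma^2\le0.03\,s^2 .$$

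With Eq. (25) this forces $\sigma\ge\frac{14}{15}$. Equations (23), (25) and (26) then give

$$\langle\tilde b\rangle\ge0.2\,\Gamma,\qquad\langle\tilde e\rangle\le-0.1\,\Gamma,\qquad\kappa\langle g\rangle\ge0.14\,\kappa^2\Gamma^2 .\tag{28}$$

Write $D=D_0+D_1$ and $H=H_0+H_1$, where $D_0$ and $H_0$ are the means. The oscillating parts contain only frequencies of at least $2\omega$. Thus $\|D_1\|\le\epsilon\|H\|$ and $\|H_1\|\le\epsilon\|D\|$, with $\epsilon=\Gamma/2\omega\le0.0044$. The means obey

$$\alpha D_0=\langle\tilde b\rangle H_0+\langle\tilde bH_1\rangle,\qquad\beta H_0=\langle\tilde e\rangle D_0+\langle\tilde eD_1\rangle .$$

The first equation gives $\langle\tilde b\rangle\|H\|\le(\alpha+2\Gamma\epsilon)\|D\|$. As $\alpha\le\Gamma$, it follows that $\|D_1\|\le0.03\|D\|$ and $|D_0|\ge0.9\|D\|>0$. Eliminating $H_0$ yields

$$\big(\alpha\beta-\langle\tilde b\rangle\langle\tilde e\rangle\big)D_0=\langle\tilde b\rangle\langle\tilde eD_1\rangle+\beta\langle\tilde bH_1\rangle ,$$

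and hence

$$0.9\,(\alpha\beta+0.02\,\Gamma^2)\le\Gamma\epsilon\,(\alpha+\beta+2\Gamma\epsilon).$$

We use $\alpha\beta\ge\kappa\langle g\rangle+\alpha^2$, $\beta\le\kappa+2\alpha$ and $3\Gamma\epsilon\alpha\le0.9\alpha^2+2.5\Gamma^2\epsilon^2$. With Eq. (28), division by $\Gamma^2$ leaves

$$0.126\,\kappa^2+0.018\le0.051\,\kappa+0.0001 .$$

No real $\kappa$ satisfies this inequality, so both multipliers lie inside the unit circle.

The argument applies to every anti-phase state. Each fixed point of the half-period map is therefore interior and has index $+1$. The indices add up to one, so there is only one fixed point. We arrive at:

**(IV)** *For $M=N=2$ and $i_0\ge10$, the anti-phase state is unique and stable for every $l>0$ and every $\varphi\notin2\pi\mathbb Z$. At half a flux quantum the same holds for every $i_0>1$.*

The two conclusions of Ref. [4] thus extend in different ways. The instability of the radiating in-phase state is universal within this model: no choice of size, inductance or bias removes it at non-integer flux. Anti-phase locking survives at arbitrary inductance in the ranges given by (III) and (IV), but it can fail below $i_*$. The parameter controlling this failure is $lN(N+1)$, so even a small cell inductance does not protect a sufficiently wide array. The simulations shown in Refs. [5,6] use $i_0=1.5$, which is above the threshold.

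Some questions remain open. Our stability statements are local and do not exclude other attractors. The constant 10 in (IV) has not been optimized. By (III) it cannot be lowered below $i_*$, and we have not decided the range $i_*\le i_0<10$ at intermediate flux. For more than two rows, (I) rules out in-phase locking but does not identify the state that replaces it.

**References**

[1] S. P. Benz and C. J. Burroughs, Appl. Phys. Lett. **58**, 2162 (1991).

[2] K. Wiesenfeld, S. P. Benz and P. A. A. Booi, J. Appl. Phys. **76**, 3835 (1994).

[3] G. Filatrella and K. Wiesenfeld, J. Appl. Phys. **78**, 1878 (1995).

[4] M. Basler, W. Krech and K. Yu. Platov, *Anti-phase locking in a two-dimensional Josephson junction array*, arXiv:cond-mat/9603041.

[5] M. Basler, W. Krech and K. Yu. Platov, *Theory of phase-locking in generalized hybrid Josephson junction arrays*, arXiv:cond-mat/9605159.

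[6] W. Krech and K. Yu. Platov, *Intrinsic mechanism of phase locking in two-dimensional Josephson junction networks in presence of an external magnetic field*, arXiv:cond-mat/9603183.

[7] B. Frank, K. Yu. Platov and W. Krech, *Investigations on phase locking in a two-dimensional Josephson junction array within the Werthamer and the RCSJ model*, Eur. Phys. J. B (1998), doi:10.1007/s100510050433.

[8] P. Hess, *Periodic-Parabolic Boundary Value Problems and Positivity* (Longman, Harlow, 1991); V. Hutson, W. Shen and G. T. Vickers, Proc. Amer. Math. Soc. **129**, 1669 (2001).

[9] N. Fenichel, Indiana Univ. Math. J. **21**, 193 (1971).

[10] S. Watanabe and S. H. Strogatz, Physica D **74**, 197 (1994).
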